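# Entanglement does not enlarge the capacity region of index coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider index coding when the sender and all receivers share an arbitrary entangled state. We prove that the capacity region of every instance is the same as without entanglement, with an exponential strong converse. The proof converts an entanglement-assisted code into a classical one and needs no formula for either region. It applies to any broadcast task in which the sender knows the receivers' side information, including lossy source coding. It also determines the symmetric capacity when the common link is a noisy or quantum channel. We show that the separation of the receivers is essential: if they may all read one quantum register, there are instances with $N$ messages for which qubits beat bits by a factor polynomial in $N$.

## I. Introduction

Index coding was introduced by Birk and Kol [1] and developed by Bar-Yossef, Birk, Jayram and Kol [2]. A sender holds several messages and makes one noiseless broadcast. Each receiver knows some of the messages and wants another. Alon et al. [3] expressed the optimal broadcast rate as a limit over block lengths. Effros, El Rouayheb and Langberg [4] showed that code design for an arbitrary noiseless acyclic network can be recast as index coding. No general single-letter formula for the capacity region is known, and Shannon-type inequalities do not determine it [5].

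Shared entanglement does not increase the capacity of a classical point-to-point channel [6]. In other classical problems it does help: multiple access channels [7], channels with causal state information [8], and zero-error source coding with side information unknown to the sender [9]. To our knowledge, whether it helps in index coding has remained open. The entropy arguments behind random access codes [10] and information causality [11] show that Shannon-type converses survive entanglement. They settle the question only for instances in which those converses are tight.

In this article we settle it for all instances. Let $\beta$ be the classical broadcast rate. We prove that an entanglement-assisted code of block length $t$ that broadcasts $t\beta-k$ bits succeeds with probability at most $2^{-k/2}$ (theorem 3). The bound depends neither on the number of receivers nor on the dimension of the shared state. It follows from a one-shot conversion of assisted codes into classical codes (theorem 2).

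We also show that no refinement of the usual entropy argument could prove this. That argument pools the receivers' systems and uses only that each receiver could decode from the pool. We construct instances in which a single quantum register, readable by any receiver, is polynomially shorter than every classical code (theorem 1).

Why should it matter that the receivers hold separate systems? The sender knows every receiver's side information and what it must output. In a good code she can therefore steer the receivers' state to one on which their measurements are sure to succeed. This yields a lower bound on the probability that the receivers, with no broadcast, guess correctly many times in a row while reusing one state. Over a long run the initial state affects that probability by only a constant factor, so the receivers may as well start unentangled. Their measurements are local, so they stay unentangled, and each round is then a classical guess.

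*Related works.* Assistance shared only among the receivers does not help on a broadcast channel [12], [13]. Non-signaling assistance does not help on a deterministic broadcast channel with private messages and no side information [13], though it can help on a noisy one [14]. Monogamy of entanglement has been used to remove quantum advantages when there are very many receivers [15], and by adding a prover to a nonlocal game [16]. The loss in [16] grows polynomially with the number of questions, which here is exponential in $t$.

Our proof uses the weighted inner product of Barnum and Knill [17], and the standard fact that the spectral radius of a positive map is governed by its iterates on the identity [18]. Conjugate pairing of operators is used to study optimization over separable states in [19]. Theorem 1 rests on the failure of duality for almost entropic matroids, due to Kaced [20] and Csirmaz [21]. Sun [22] and Fanizza [23] use polymatroid duality to violate classical entropy inequalities with quantum states, and identity (2) below is of the same kind. Index coding instances built from matroids, and the amplification of gaps by lexicographic products, appear in Blasiak, Kleinberg and Lubetzky [24].

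Section II contains definitions and known facts. Section III treats a single quantum register. Section IV proves the main result in three steps, and section V extends it to noisy and quantum links. Section VI discusses the scope of the results. The proof of theorem 1 is completed in section VII.

## II. Index coding: definitions and the classical broadcast rate

### A. Notation

We write $[N]=\{1,\dots,N\}$ and $x_S=(x_i:i\in S)$. Logarithms are to base 2, except for $\ln$. Random variables take finitely many values. The identity operator is $\mathbb 1$, and "positive" means positive semidefinite. We use the Hilbert–Schmidt inner product $\langle \Omega,\Omega'\rangle=\operatorname{tr}(\Omega^\dagger\Omega')$ with norm $\|\cdot\|_2$. A measurement is a POVM, and $D(A)=\sum_{a\in A}D(a)$ for a set $A$ of outcomes. Hilbert spaces are finite dimensional unless stated otherwise.

### B. Definitions: instances, codes and rates

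**Definition 1.** A *broadcast task* consists of a finite input set $\mathcal X$ and, for each receiver $r\in[K]$,

- a side information map $s_r$ on $\mathcal X$,
- a finite output set $\mathcal A_r$, and
- a set $A_r(x)\subseteq\mathcal A_r$ of acceptable outputs for each $x$.

A *guess* is a tuple $f=(f_r)$ of maps from values of $s_r$ to $\mathcal A_r$. It is correct on the set
$$C(f)=\{x: f_r(s_r(x))\in A_r(x)\text{ for all }r\}.$$

**Definition 2.** An *instance* $G$ has $N$ messages and $K\ge1$ receivers. Receiver $r$ wants message $d_r$ and knows the messages in $S_r\subseteq[N]\setminus\{d_r\}$. The remaining messages form the set $T_r=[N]\setminus(S_r\cup\{d_r\})$.

A vector $R\in[0,\infty)^N$ and a block length $t$ define the task with
$$\mathcal X=\prod_i\{0,1\}^{\lceil tR_i\rceil},\qquad s_r(x)=x_{S_r},\qquad A_r(x)=\{x_{d_r}\}.$$
The input $x$ is uniformly distributed.

**Definition 3.** We consider three kinds of code of size $L$.

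1. A *classical code* consists of guesses $f^1,\dots,f^L$ and an encoder $e:\mathcal X\to[L]$. It succeeds at $x$ if $x\in C(f^{e(x)})$.

2. An *entanglement-assisted code* consists of a state $\psi$ on $\mathcal H_0\otimes\mathcal H_1\otimes\dots\otimes\mathcal H_K$, measurements $\{E(j|x)\}_{j\in[L]}$ on $\mathcal H_0$, and measurements $D_r(\cdot|j,s)$ on $\mathcal H_r$. These spaces may have countably infinite dimension. The sender broadcasts her outcome $j$. The success probability at $x$ is
$$p(x)=\sum_j\operatorname{tr}\Big[\psi\Big(E(j|x)\otimes\bigotimes_r D_r\big(A_r(x)\,|\,j,s_r(x)\big)\Big)\Big].$$

3. A *single-register code* consists of states $\rho_x$ on $\mathbb C^L$ and measurements $D_r(\cdot|s)$, all on $\mathbb C^L$. Its error is the largest average error of a receiver that is handed the register.

For each kind, the *broadcast rate* is the infimum of all $b$ for which there are codes of size at most $2^{tb}$ whose average error tends to zero as $t\to\infty$. We denote these rates by $\beta(G,R)$, $\beta^*(G,R)$ and $\beta_q(G,R)$, respectively, and omit $R$ when $R=(1,\dots,1)$. The classical and assisted capacity regions are $\{R:\beta(G,R)\le1\}$ and $\{R:\beta^*(G,R)\le 1\}$.

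### C. Known characterizations

Let $g_t=\max_f|C(f)|/|\mathcal X|$ at block length $t$. The next lemma is known [3], [25].

**Lemma 1.** We have $\beta(G,R)=\lim_t-\frac1t\log g_t$, and zero-error codes approach this rate. Moreover, for every $t$,
$$g_t\le 2^{-t\beta(G,R)}.\tag{1}$$

*Proof.* A classical code of size $L$ succeeds on at most a fraction $Lg_t$ of the inputs.

Conversely, every translate $C(f)\oplus z$ is the correct set of the guess $f'_r(s)=f_r(s\oplus z_{S_r})\oplus z_{d_r}$. Take $\lfloor g_t^{-1}\ln|\mathcal X|\rfloor+1$ independent uniform translates of a largest correct set. The expected number of uncovered inputs is less than one, so there is a zero-error code of that size.

Finally, concatenate two guesses and fix any surplus bits caused by rounding at their best values. This gives $g_{t+t'}\ge g_tg_{t'}$. By Fekete's lemma the limit exists and equals the infimum. ∎

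We also need a standard consequence of the Holevo–Schumacher–Westmoreland theorem [26]. That theorem says that i.i.d. random codebooks of rate below the Holevo information of a classical-quantum channel have vanishing expected error.

**Lemma 2.** Let $U=(U_1,\dots,U_N)$ have independent components. Let $\rho_u$ be states of a system with subsystems $B_1,\dots,B_K$, which may coincide. Fix
$$0<a<\min_r I(U_{d_r};B_r|U_{S_r}),\qquad n=\lceil t/a\rceil .$$
For each $i$ and each $x_i\in\{0,1\}^t$, draw an independent i.i.d. word $U_i^n(x_i)$. Encode $x$ as the $n$-fold product state $\rho_{U^n(x)}$.

Then each receiver $r$ has a measurement on $B_r^n$, depending on the codebooks and on $x_{S_r}$, whose error averaged over messages and codebooks tends to zero.

*Proof.* Consider the channel from $U_{d_r}$ to $(U_{S_r},B_r)$. By independence, its Holevo information is $I(U_{d_r};B_r|U_{S_r})>a$. Use the decoder for this channel, which depends only on codebook $d_r$. After averaging over the other codebooks, receiver $r$ sees exactly $n$ independent uses of this channel. ∎

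## III. Strict sub-optimality of classical messages for a single register

We first show that quantum mechanics does help if all receivers have access to the same system. Define
$$\gamma(G)=\inf_Y\frac{H(Y_1,\dots,Y_N)}{\min_r H(Y_{d_r}|Y_{T_r})},$$
where $Y$ ranges over random vectors for which the denominator is positive. Note that $1\le\gamma(G)\le N$.

**Lemma 3.** For every instance, $\beta_q(G)\le\gamma(G)$.

*Proof.* Let $Y$ have law $p_Y$ on $\mathbb Z_m^N$, and let $U$ be uniform on $\mathbb Z_m^N$. Prepare a register $Q$ in the state
$$|\phi_u\rangle=\sum_y\sqrt{p_Y(y)}\,e^{2\pi i\,u\cdot y/m}|y\rangle .$$
Fix $u_S$ and average over the other coordinates of $u$. The term $|y\rangle\langle y'|$ survives only if $y$ and $y'$ agree outside $S$. The average is therefore a mixture of orthogonal pure states, weighted by the law of $Y_{[N]\setminus S}$. Hence
$$H(Q|U_S)=H(Y_{[N]\setminus S}),\tag{2}$$
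and so $I(U_{d_r};Q|U_{S_r})=H(Y_{d_r}|Y_{T_r})$.

Apply lemma 2 with every $B_r=Q$ and any $0<a<\min_rH(Y_{d_r}|Y_{T_r})$. Fix codebooks for which the sum of the $K$ errors tends to zero.

Let $P$ project onto the span of the $\delta$-typical sequences $y^n$. Its rank is at most $2^{n(H(Y)+\delta)}$. For every $u^n$, the value $\|P\phi_{u^n}\|^2$ equals the probability that $Y^n$ is typical, which tends to one. We may thus replace each code state by its normalized projection, at the cost of $o(1)$ in error. This gives $\beta_q(G)\le(H(Y)+\delta)/a$. Optimize over $a$, $\delta$ and $Y$. ∎

A matroid is *almost entropic* if its rank function is a limit of entropy functions $S\mapsto H(Y_S)$. Such limits form a closed convex cone [27]. We use the following published result.

**Proposition 1** (Kaced [20]; Csirmaz [21, section 4]). There is an almost entropic matroid $\mathcal M$ whose dual $\mathcal M^\perp$ is not almost entropic.

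**Example 1.** Let $\mathcal M$ be such a matroid, with ground set $[N]$ and rank function $\operatorname{rk}$. The instance $G_1$ has one receiver for each circuit $\Gamma$ of $\mathcal M^\perp$ and each $d\in\Gamma$. This receiver wants $d$ and knows $\Gamma\setminus\{d\}$. There is at least one receiver, since a matroid without circuits is entropic.

The set $T=[N]\setminus\Gamma$ is a hyperplane of $\mathcal M$, so $\operatorname{rk}(T\cup\{d\})-\operatorname{rk}(T)=1$. Approximating $\operatorname{rk}$ by entropy functions gives
$$\gamma(G_1)\le\operatorname{rk}([N]).\tag{3}$$
In section VII we show that classical codes cannot attain this rate, and we amplify the gap.

**Theorem 1.** The instance of example 1 satisfies $\beta_q(G_1)<\beta(G_1)$. Moreover, there are a constant $c>0$ and instances $G_k$ with $N_k\to\infty$ messages such that
$$\beta_q(G_k)\le N_k^{-c}\,\beta(G_k).$$

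*Remark 1.* Let $X$ be the input and $B$ the pool of all receivers' systems and the broadcast. Suppose a converse uses only $I(X;B)\le\log L$ and the ability of each receiver to decode from $B$. It then also applies to single-register codes. By theorem 1 it can miss $\beta$ by a polynomial factor, whichever entropy inequalities it invokes.

## IV. The entanglement-assisted capacity region

Step I compares local measurements with classical guesses. Step II uses this comparison to remove the entanglement from a code. Step III derives the capacity region. The first two steps concern an arbitrary broadcast task.

### A. Step I: From local measurements to a random guess

Fix measurements $D_r(\cdot|s)$ on $\mathcal H_r$. Put $\mathcal H=\bigotimes_{r=1}^K\mathcal H_r$ and
$$\Pi_x=\bigotimes_r D_r\big(A_r(x)\,|\,s_r(x)\big).$$
Then $0\le\Pi_x\le\mathbb 1$. We do not assume that $\Pi_x$ is a projector.

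**Lemma 4.** For every state $\sigma$ on $\mathcal H$ there is a random guess $F$ such that, for all $x$,
$$\Pr[x\in C(F)]\ \ge\ q(x):=\operatorname{tr}\big(\sqrt\sigma\,\Pi_x\sqrt\sigma\,\Pi_x\big).$$

*Proof.* Let $\mu$ be a distribution on $\mathcal X$, and let $w=\max_f\mu(C(f))$. We will prove
$$\sum_x\mu(x)q(x)\le w.\tag{4}$$
Since $\mu$ is arbitrary, the lemma then follows from the minimax theorem, applied to the finite matrix with entries $1_{\{x\in C(f)\}}-q(x)$.

Define a linear map on operators by
$$\Lambda(\Omega)=\sum_x\mu(x)\,\Pi_x\Omega\,\Pi_x .$$

*Action on separable operators.* Call an operator separable if it is a sum of tensor products of positive operators on the spaces $\mathcal H_r$. Each $\Pi_x$ is a tensor product, so $\Lambda$ preserves separability.

Let $\tau=\bigotimes_r\tau_r$ be a product state. Draw all values $f_r(s)$ independently, with $\Pr[f_r(s)=a]=\operatorname{tr}(D_r(a|s)\tau_r)$. This guess is correct at $x$ with probability $\operatorname{tr}(\Pi_x\tau)$. Since $\Pi_x^2\le\Pi_x$,
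$$\operatorname{tr}\Lambda(\tau)=\sum_x\mu(x)\operatorname{tr}(\Pi_x^2\tau)\le\sum_x\mu(x)\operatorname{tr}(\Pi_x\tau)\le w .$$
By linearity, $\operatorname{tr}\Lambda(\Omega)\le w\operatorname{tr}\Omega$ for all separable $\Omega$. The identity is separable, so induction gives
$$\operatorname{tr}\Lambda^k(\mathbb 1)\le w^k\dim\mathcal H\qquad(k\ge1).\tag{5}$$

*Action on $\sqrt\sigma$.* The map $\Lambda$ is self-adjoint for the Hilbert–Schmidt inner product. Its eigenvalues are nonnegative, because
$$\langle\Omega,\Lambda(\Omega)\rangle=\sum_x\mu(x)\big\|\Pi_x^{1/2}\Omega\,\Pi_x^{1/2}\big\|_2^2\ge0 .$$
The operator $\sqrt\sigma$ is a unit vector for this inner product. Jensen's inequality in an eigenbasis of $\Lambda$ therefore gives
$$\Big(\sum_x\mu(x)q(x)\Big)^k=\langle\sqrt\sigma,\Lambda(\sqrt\sigma)\rangle^k\le\langle\sqrt\sigma,\Lambda^k(\sqrt\sigma)\rangle .\tag{6}$$
The map $\Lambda^k$ preserves the operator order, and $0\le\sqrt\sigma\le\mathbb 1$. Hence the right side of (6) is at most $\operatorname{tr}\Lambda^k(\mathbb 1)$. By (5),
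$$\sum_x\mu(x)q(x)\le w\,(\dim\mathcal H)^{1/k}.$$
Letting $k\to\infty$ proves (4). ∎

### B. Step II: Removing the entanglement from a code

**Lemma 5.** Let $\rho_x$, $x\in\mathcal X$, be positive operators on $\mathcal H$ of trace at most one. Suppose that $\rho_x\le L\sigma$ for all $x$, where $\sigma$ is a state and $L>0$. Then there is a random guess $F$ such that, for all $x$,
$$\Pr[x\in C(F)]\ge\frac{\big(\operatorname{tr}(\rho_x\Pi_x)\big)^2}{L}.$$

*Proof.* Put $M_x=L^{-1}\sigma^{-1/2}\rho_x\sigma^{-1/2}$, with the inverse taken on the support of $\sigma$. Then $0\le M_x\le\mathbb 1$ and $\rho_x=L\sqrt\sigma M_x\sqrt\sigma$. Therefore
$$\operatorname{tr}(\rho_x\Pi_x)=L\,\big\langle\sigma^{1/4}M_x\sigma^{1/4},\ \sigma^{1/4}\Pi_x\sigma^{1/4}\big\rangle .$$
The second argument has squared norm $q(x)$. The first has squared norm
$$\operatorname{tr}(\sqrt\sigma M_x\sqrt\sigma M_x)=L^{-1}\operatorname{tr}(\rho_xM_x)\le L^{-1}.$$
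By the Cauchy–Schwarz inequality, $(\operatorname{tr}(\rho_x\Pi_x))^2\le L\,q(x)$. Now apply lemma 4. ∎

**Theorem 2.** Suppose a broadcast task has an entanglement-assisted code of size $L$ with success probabilities $p(x)$.

1. There is a random guess $F$ with $\Pr[x\in C(F)]\ge p(x)^2/L$ for all $x$.
2. For each integer $m\ge1$, there is a random classical code of size $mL$ that fails at each $x$ with probability at most $e^{-m\,p(x)^2}$.
3. If $p(x)\ge p>0$ for all $x$, there is a zero-error classical code of size $L\big(\lfloor p^{-2}\ln|\mathcal X|\rfloor+1\big)$.

*Proof.* Assume that the receivers' spaces are finite dimensional. Appendix A removes this assumption. The operators
$$\tau_{j|x}=\operatorname{tr}_{\mathcal H_0}\big[(E(j|x)\otimes\mathbb 1)\psi\big]$$
are positive. Their sum over $j$ is the receivers' marginal state $\tau$, which does not depend on $x$. In particular, $\tau_{j|x}\le\tau$.

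Enlarge each receiver's space by a register holding its copy of $j$, and define
$$\rho_x=\sum_j|j\rangle\langle j|^{\otimes K}\otimes\tau_{j|x},\qquad \sigma=\frac1L\sum_j|j\rangle\langle j|^{\otimes K}\otimes\tau .$$
Then $\rho_x\le L\sigma$. For the local measurements $\sum_j|j\rangle\langle j|\otimes D_r(\cdot|j,s)$ we have $\operatorname{tr}(\rho_x\Pi_x)=p(x)$. Lemma 5 gives part 1.

For part 2, draw $mL$ independent copies of $F$. The sender knows $x$, so she can check which copies are correct and broadcast the index of one. None is correct with probability at most
$$\big(1-p(x)^2/L\big)^{mL}\le e^{-m\,p(x)^2}.$$
Part 3 follows from a union bound over $x$. ∎

### C. Step III: The capacity region

**Theorem 3.** For every instance $G$, every $R$ and every $t$, an entanglement-assisted code of size $L$ has average success probability at most
$$\sqrt{L\,2^{-t\beta(G,R)}}.$$
Consequently $\beta^*(G,R)=\beta(G,R)$, and the assisted and classical capacity regions coincide.

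*Proof.* Let $X$ be uniform and independent of the random guess $F$ of theorem 2. By part 1 of that theorem and (1),
$$\big(\mathbb E\,p(X)\big)^2\le\mathbb E\,p(X)^2\le L\Pr[X\in C(F)]\le Lg_t\le L\,2^{-t\beta(G,R)} .$$
Thus $\beta^*\ge\beta$. The reverse inequality holds because every classical code is an assisted code. ∎

Theorem 2 requires neither independent messages nor exact reconstruction. Consider an i.i.d. source $X_1,X_2,\dots$ on a finite alphabet, observed by the sender. Receiver $r$ observes $s_r(X_1),s_r(X_2),\dots$ and has its own finite reconstruction alphabet and bounded additive distortion measure. This is the $K$-receiver form of Kaspi's problem with an informed encoder [28].

**Corollary 1.** Entanglement does not change the rate-distortion function of this problem.

*Proof.* Take an assisted block code of size $L$ with expected distortions $\Delta_r$. Use it on $k$ independent blocks with fresh entanglement. Call receiver $r$'s output acceptable if its average distortion is at most $\Delta_r+\delta$.

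By the law of large numbers, the source sequences $x$ with $p(x)\ge1/2$ have probability tending to one. Part 2 of theorem 2, with $m=k$, gives a random classical code of size $kL^k$ with vanishing failure probability. Fix a realization that is no worse than the average. Its expected distortions are at most $\Delta_r+\delta+o(1)$, and its rate tends to that of the assisted code. ∎

*Remark 2.* Delivery in coded caching [29], with fixed demands and arbitrary classical cache contents, is also a broadcast task. Suppose an assisted delivery scheme for a fixed number of $t$-bit files succeeds with probability at least $1/2$ on every input. By part 3 of theorem 2, a zero-error classical scheme needs only $\log t+O(1)$ more bits.

## V. Extension to noisy and quantum links

The converse can be restated as an information inequality, in which mutual information replaces the size of the code.

**Theorem 4.** Let $U_1,\dots,U_N$ be independent, and let $\rho_u$ be states on a tensor product $B=B_1\otimes\dots\otimes B_K$. Then
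$$\beta(G)\,\min_r I(U_{d_r};B_r|U_{S_r})\ \le\ I(U;B_1\cdots B_K).\tag{7}$$

*Proof.* We may assume that the minimum is positive. Let $\chi=I(U;B)$, fix $\delta>0$, and use the random code of lemma 2. Its measurements act on distinct tensor factors. By the union bound, they succeed jointly with expected probability $1-o(1)$.

Appendix B gives a state $\sigma$ and positive operators $\tilde\rho_{u^n}$ of trace at most one such that
$$\tilde\rho_{u^n}\le 2^{n(\chi+2\delta)}\sigma,\qquad \mathbb E\,\|\rho_{U^n}-\tilde\rho_{U^n}\|_1\to0,\tag{8}$$
where $U^n$ is i.i.d. For each fixed $x$, the word $U^n(x)$ has this law. So for large $t$ some choice of codebooks makes the average of $\operatorname{tr}(\tilde\rho_{U^n(x)}\Pi_x)$ over $x$ at least $1/2$. Lemma 5 and (1) give
$$\tfrac14\le 2^{n(\chi+2\delta)}g_t\le2^{n(\chi+2\delta)-t\beta(G)} .$$
Since $n=\lceil t/a\rceil$, letting $t\to\infty$ yields $a\beta(G)\le\chi+2\delta$. Finally let $\delta\to0$, and let $a$ increase to the minimum in (7). ∎

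Now let the sender reach a relay through a memoryless quantum channel $\mathcal N$. The relay knows no messages and has unlimited one-way quantum links to the receivers. All parties share finite-dimensional entanglement. Let $C_E(\mathcal N)$ be the entanglement-assisted classical capacity of $\mathcal N$. For a classical channel this is the Shannon capacity [6].

**Corollary 2.** The largest common message rate, in bits per use of $\mathcal N$, is $C_E(\mathcal N)/\beta(G)$.

*Proof.* For achievability, send a classical index code to the relay and let the relay copy it to all receivers.

For the converse, let $U$ be the $t$-bit messages, and suppose that the code uses $\mathcal N$ a total of $n$ times and has error $\varepsilon$. The converse for entanglement-assisted capacity [6], [26] states that the channel outputs, together with all entanglement not held by the sender, have mutual information at most $nC_E(\mathcal N)$ with $U$. By data processing, the receivers' final systems satisfy $I(U;B_1\cdots B_K)\le nC_E(\mathcal N)$.

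Fano's inequality and data processing give $I(U_{d_r};B_r|U_{S_r})\ge(1-\varepsilon)t-1$. Now apply (7). ∎

## VI. Concluding remarks: separate receivers and a common link

For classical systems it makes no difference whether the receivers share one record or hold a copy each. Theorems 1 and 4 show that for quantum systems it does. Inequality (7) holds when the $B_r$ are separate tensor factors. When they are all the same system, it can fail by a factor polynomial in the number of messages.

The conversion in theorem 2 uses two features of the problem. The sender can test whether a guess is correct, and she can announce the same index to every receiver. It therefore does not cover side information unknown to the sender, or networks with different links to different groups of receivers. Also, (5) uses a finite trace. Appendix A extends the result to infinite-dimensional tensor products, but we do not treat general commuting-operator strategies.

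## VII. Proof of theorem 1

The proof has three stages. We first bound the classical rate of example 1. We then show that $\beta$ is supermultiplicative under a product of instances, and finally that $\gamma$ is submultiplicative.

**Lemma 6.** $\beta(G_1)>\operatorname{rk}([N])$.

*Proof.* Let $\operatorname{rk}^\perp$ be the rank function of $\mathcal M^\perp$, so that $\operatorname{rk}^\perp([N])=N-\operatorname{rk}([N])$. Suppose that $\beta(G_1)\le\operatorname{rk}([N])$.

Let $Z$ be uniform on a largest correct set at block length $t$, and put $h_t(S)=H(Z_S)/t$. Then $h_t(\{i\})\le1$, and lemma 1 gives
$$h_t([N])\ge\operatorname{rk}^\perp([N])-o(1).$$

Fix $S\subseteq[N]$. In $\mathcal M^\perp$, choose a maximal independent set $J\subseteq S$ and extend it to a basis $J'$. Every $d\in S\setminus J$ lies in a circuit contained in $J\cup\{d\}$. The corresponding receiver recovers $Z_d$ from $Z_J$. Hence $Z_S$ is a function of $Z_J$. Likewise, $Z$ is a function of $Z_{J'}$. It follows that
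$$h_t(S)\le|J|=\operatorname{rk}^\perp(S),\qquad h_t([N])\le h_t(S)+|J'\setminus J| .$$
Since $|J'\setminus J|=\operatorname{rk}^\perp([N])-\operatorname{rk}^\perp(S)$, these bounds force $h_t(S)\to\operatorname{rk}^\perp(S)$.

The almost entropic functions form a closed cone, so $\mathcal M^\perp$ is almost entropic. This contradicts the choice of $\mathcal M$. ∎

The *lexicographic product* $G\circ G'$ has message set $[N]\times[N']$ and a receiver for each pair $(r,r')$ of receivers. This receiver wants $(d_r,d'_{r'})$ and knows
$$(S_r\times[N'])\cup(\{d_r\}\times S'_{r'}).$$
Its remaining messages are $(T_r\times[N'])\cup(\{d_r\}\times T'_{r'})$.

The next lemma is known when each message has exactly one receiver [30]. We prove the form we need.

**Lemma 7.** $\beta(G\circ G')\ge\beta(G)\beta(G')$.

*Proof.* Take a zero-error classical code for $G\circ G'$ of size $L$ and block length $t$. Let $V$ be the broadcast, and let $U_v$ be the tuple of messages indexed by $\{v\}\times[N']$.

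Fix $r$ and condition on values of $V$ and $U_{S_r}$. The decoders of the receivers $(r,r')$ now form a guess for $G'$. This guess is correct on every value of $U_{d_r}$ that has positive conditional probability. By (1), there are at most $2^{tN'-t\beta(G')}$ such values. Therefore
$$I(U_{d_r};V|U_{S_r})\ge t\beta(G').$$
Apply theorem 4 to $G$, with each $B_r$ a classical copy of $V$. It gives $\log L\ge I(U;V)\ge t\beta(G)\beta(G')$. Zero-error codes approach the broadcast rate by lemma 1, so the claim follows. ∎

**Lemma 8.** $\gamma(G\circ G')\le\gamma(G)\gamma(G')$.

*Proof.* Take random vectors $Y$ for $G$ and $Z$ for $G'$, with positive denominators $a$ and $a'$ in the definition of $\gamma$. Fix $0<\delta<a/2$ and put
$$\ell=\lfloor n(a-\delta)\rfloor,\qquad k=\lfloor n(a-2\delta)/H(Z)\rfloor .$$
Below, "close" means at total variation distance $o(1)$ as $n\to\infty$.

By privacy amplification for i.i.d. sources [31], a random universal hash at rate below the conditional entropy is close to uniform and independent of the conditioning variable. There are finitely many receivers, so we can fix maps $\varphi_v$ into $\{0,1\}^\ell$ that work for all of them. That is, for every $r$, the pair $(\varphi_{d_r}(Y^n_{d_r}),Y^n_{T_r})$ is close to a uniform string together with an independent copy of $Y^n_{T_r}$.

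Since $\ell\ge kH(Z)+n\delta-1$, there is also a map $\theta$ that turns $\ell$ uniform bits into a vector close in law to $Z^k$. To obtain it, round the probabilities of the typical sequences down to multiples of $2^{-\ell}$ and assign the remaining mass arbitrarily.

Define
$$W_v=(W_{v,w})_{w\in[N']}=\theta(\varphi_v(Y_v^n)),$$
where $W_{v,w}$ collects the $k$ coordinates corresponding to $Z_w$. Then $H(W)\le nH(Y)$.

For each $r$, the pair $(W_{d_r},Y^n_{T_r})$ is close to an independent pair with the laws of $Z^k$ and $Y^n_{T_r}$. The alphabets have size $2^{O(n)}$, so corresponding entropies differ by $o(n)$. Also, $(W_v)_{v\in T_r}$ is a function of $Y^n_{T_r}$. The conditional entropy associated with receiver $(r,r')$ is therefore at least
$$H\big(W_{d_r,d'_{r'}}\,\big|\,(W_{d_r,w})_{w\in T'_{r'}},\,Y^n_{T_r}\big)\ge ka'-o(n).$$
Letting $n\to\infty$ gives
$$\gamma(G\circ G')\le\frac{H(Y)}{a-2\delta}\cdot\frac{H(Z)}{a'} .$$
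Let $\delta\to0$ and take infima over $Y$ and $Z$. ∎

By (3) and lemma 6, $\kappa=\beta(G_1)/\gamma(G_1)>1$. Define $G_{k+1}=G_k\circ G_1$, so that $G_k$ has $N_k=N^k$ messages. Lemmas 3, 8 and 7 give
$$\beta_q(G_k)\le\gamma(G_1)^k=\kappa^{-k}\beta(G_1)^k\le\kappa^{-k}\beta(G_k).$$
This proves theorem 1 with $c=\log\kappa/\log N$. ∎

## Appendix A. Infinite-dimensional entanglement

We extend part 1 of theorem 2. Parts 2 and 3 then follow as before.

Choose finite-rank projectors $P_r^{(m)}$ that increase to the identity on $\mathcal H_r$, and let $P^{(m)}=\bigotimes_rP_r^{(m)}$. Replace $\tau_{j|x}$ by $P^{(m)}\tau_{j|x}P^{(m)}$, and compress each receiver's measurements to the range of $P_r^{(m)}$. For large $m$, replace $\tau$ by the normalization of $P^{(m)}\tau P^{(m)}$.

Normalization only increases this operator, so $\rho_x\le L\sigma$ still holds. Lemma 5 gives a random guess $F_m$ with $\Pr[x\in C(F_m)]\ge p_m(x)^2/L$, where $p_m(x)$ is the truncated success probability.

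The truncated operators converge in trace norm, so $p_m(x)\to p(x)$. There are finitely many guesses, so the laws of $F_m$ have a convergent subsequence. Its limit is the required random guess.

## Appendix B. Proof of (8)

Let $\bar\rho=\mathbb E\rho_U$, and let $P$ be the $\delta$-typical projector of $\bar\rho^{\otimes n}$. Then $\operatorname{tr}P\le2^{n(H(B)+\delta)}$ and $\operatorname{tr}(P\bar\rho^{\otimes n})\to1$.

Let $P_{u^n}$ project onto the eigenspaces of $\rho_{u^n}$ with eigenvalue at most $2^{-n(H(B|U)-\delta)}$. By the law of large numbers, $\mathbb E\operatorname{tr}(P_{U^n}\rho_{U^n})\to1$. Put
$$\tilde\rho_{u^n}=P\,P_{u^n}\rho_{u^n}P_{u^n}\,P,\qquad\sigma=P/\operatorname{tr}P .$$
Then
$$\tilde\rho_{u^n}\le2^{-n(H(B|U)-\delta)}P\le2^{n(\chi+2\delta)}\sigma .$$
The gentle operator lemma [26] and the triangle inequality give
$$\|\rho_{u^n}-\tilde\rho_{u^n}\|_1\le2\sqrt{\operatorname{tr}((\mathbb 1-P)\rho_{u^n})}+\operatorname{tr}((\mathbb 1-P_{u^n})\rho_{u^n}).$$
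By concavity of the square root, the expectation of the right side tends to zero.
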